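\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}

\title{Planar arcs and collinear base points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an arc of size $q+2-t$ in the projective plane over ${\mathbb F}_q$, where $q$ is a power of an odd prime $p$, and suppose that $A$ lies on no conic. A theorem of Ball and Lavrauw places $A$ on two curves of degree at most $d=t+p^{\lfloor \log_p t\rfloor}$ without a common component. It has two cases, according to whether or not $A$ lies on a curve of degree $t$.

We give a short proof, at full strength, of the case in which it does not. A sign computation with three collinear points replaces the binomial identities and the classification of hyperbolic polynomials in the original proof.

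We do not obtain the other case at full strength. Our proof covers it, with no numerical condition on $t$, provided that a certain polynomial exists. Ball and Lavrauw assert that it always does, but their argument for this appears to be incomplete. Without that polynomial, we prove this case with $2t$ in place of $d$.
\end{abstract}

\maketitle

\section{Introduction.}

Throughout, $q$ is a power of an odd prime $p$, and $\mathrm{PG}(2,q)$ is the projective plane over ${\mathbb F}_q$. A {\em planar arc} is a subset of $\mathrm{PG}(2,q)$ which meets every line in at most two points. A line which meets it in one point is a {\em tangent}. An arc of size $q+2-t$ has $t$ tangents at each of its points, and $t\geqslant 1$ by a result of Bose \cite{Bose}. For background, including the connection with codes, see \cite{BLsurvey}.

In 1955, Segre \cite{Segre1955} showed that an arc with $t=1$ is a conic. In \cite{Segre1967} he used his lemma of tangents to put the tangents of an arc on a curve of degree $2t$ in the dual plane. Ball and Lavrauw \cite{BL} used the same lemma to find curves through the arc itself.

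They attach to each point $a$ of an arc $A$ a suitably scaled product $f_a(X)$ of the $t$ linear forms defining the tangents at $a$. They then look for a {\em $(t,t)$-form} $F(X,Y)$, that is, a polynomial homogeneous of degree $t$ in each of $X=(X_1,X_2,X_3)$ and $Y=(Y_1,Y_2,Y_3)$, such that
$$
F(X,a)=f_a(X)\quad\text{for all } a\in A.
$$
We call such an $F$ an {\em exact tangent polynomial}. We shall prove the following theorem.

\begin{theorem}\label{two}
Suppose that $A$ is a planar arc of size $q+2-t$ which lies on no conic, and put $d=t+p^{\lfloor \log_p t\rfloor}$.
\begin{enumerate}
\item[(i)] If $A$ lies on no curve of degree $t$, then it lies on two curves of degree $d$ without a common component.
\item[(ii)] If $A$ lies on a curve $\phi$ of degree $t$ and has an exact tangent polynomial, then it lies on a curve of degree $d$ which has no component in common with $\phi$.
\end{enumerate}
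\end{theorem}

Part (i) is the first case of \cite[Theorem 1]{BL}. The second case of that theorem is part (ii), with the hypothesis of an exact tangent polynomial replaced by the inequality
\begin{equation}\label{cond}
(d-t)\bigl(t+\tfrac12(d-t)+\tfrac32\bigr)\leqslant \tfrac12(t+2)(t+1).
\end{equation}

{\em This article falls short of proving the second case as stated there.} Theorem 14 of \cite{BL} implies that every arc has an exact tangent polynomial. If one grants this, Theorem~\ref{two} gives all of \cite[Theorem 1]{BL} and makes (\ref{cond}) unnecessary. However, the proof of that Theorem 14 appears to have a gap precisely when $A$ lies on a curve of degree $t$. We explain this in Section~\ref{sec:example}. We have not been able to close the gap, and we do not use the result. Our numbering and comments refer to the arXiv text of \cite{BL}; both cases continue to be quoted, for instance in \cite{CH}.

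With no extra hypothesis we can prove the following.

\begin{theorem}\label{twot}
Suppose that $A$ is a planar arc of size $q+2-t$ which lies on a curve $\phi$ of degree $t$, but on no conic. Then $A$ lies on a curve of degree $2t$ which has no component in common with $\phi$.
\end{theorem}

The idea behind Theorem~\ref{two} is to work with the set $Z$ of points, over the algebraic closure, common to all curves of degree $d$ through $A$. At a point $z$ of $Z$, the form $F(X,z)$ is still a product of lines through $z$. The sign in the lemma of tangents then forces $F$ to vanish on any two of three collinear points of $Z$. A general line meets a curve of degree at least three in three or more points, so $Z$ contains no such curve. Lines and conics are just as easily excluded.

The polynomial $F$ comes from \cite{BL}, as does the idea of obtaining equations for $A$ by translating $X$ along $Y$. Our construction of $F$ is essentially that of \cite{BLtensors}. The sign computation has an ancestor in \cite[Lemma 16]{BL}, where it is made on a bisecant, modulo a greatest common divisor. What is new here is to make it at points, on an arbitrary line. This removes the need for Lemmas 12, 13, 15 and 17 of \cite{BL} and for most of Lemma 16.

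Apart from B\'ezout's theorem, the main fact we need about curves is a standard one, valid in every characteristic: over an algebraically closed field, the lines which meet an irreducible plane curve of degree $m$ in exactly $m$ points form a dense open subset of the dual plane.

\section{The size of an arc which lies on no conic.}

\begin{corollary}\label{size}
Let $A$ and $d$ be as in Theorem~\ref{two}. Then $|A|\leqslant\max\{d^2,2t^2\}$. If $A$ has an exact tangent polynomial then $|A|\leqslant d^2$.
\end{corollary}

\begin{proof}
Apply B\'ezout's theorem to the curves given by Theorems~\ref{two} and~\ref{twot}.
\end{proof}

Suppose that $q$ is a square. If $t\leqslant \sqrt q-\sqrt q/p-1$ then $d\leqslant\sqrt q-1$, and so $d^2<|A|$. Hence an arc which lies on no conic and has an exact tangent polynomial satisfies $t\geqslant\sqrt q-\sqrt q/p$. This is the bound of \cite[Theorem 2]{BL}. For an arbitrary arc on no conic, Corollary~\ref{size} gives
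$$
t\geqslant\min\bigl\{\sqrt q-\sqrt q/p,\ \sqrt{q/2}-\tfrac14\bigr\}.
$$
For comparison, the earlier bound of Hirschfeld and Korchm\'aros \cite{HK}, for $p\geqslant5$, is $t\geqslant\frac12\sqrt q-3$ for such an arc, and Kestenband's arcs \cite{Kestenband} have $t=\sqrt q+1$.

\section{The tangent forms.}

From now on $A$ is a planar arc of size $q+2-t$ which lies on no conic, so $|A|\geqslant6$. We fix a vector of ${\mathbb F}_q^3$ for each of its points, and write $[u,v,w]$ for the determinant of three vectors. Since each linear factor of $f_a$ vanishes at $a$,
\begin{equation}\label{cone}
f_a(X+sa)=f_a(X)
\end{equation}
identically in $X$ and $s$. Also, $f_a(a)=0$, and $f_a(b)\neq0$ for every other point $b$ of $A$.

The next lemma is Segre's lemma of tangents \cite{Segre1967}, in the coordinate-free form of \cite{Ball2012} as scaled in \cite{BL}. In the proof, the usual product over the non-zero field elements is replaced by the derivative of $s-s^q$.

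\begin{lemma}\label{tangents}
The forms $f_a$ can be scaled so that $f_a(b)=(-1)^{t+1}f_b(a)$ for all $a,b\in A$.
\end{lemma}

\begin{proof}
Put $X^q=(X_1^q,X_2^q,X_3^q)$. The non-zero form $[a,X,X^q]$ has degree $q+1$ and vanishes, over the algebraic closure, on each of the $q+1$ lines of $\mathrm{PG}(2,q)$ through $a$. We can therefore scale $f_a$ so that
$$
f_a(X)\prod_{c\in A\setminus\{a\}}[a,X,c]=[a,X,X^q].
$$
Let $b\in A\setminus\{a\}$, choose $w\in{\mathbb F}_q^3$ with $[a,w,b]\neq0$, and substitute $X=b+sw$. The factor with $c=b$ becomes $s[a,w,b]$, and the right-hand side becomes $(s-s^q)[a,w,b]$. Comparing the coefficients of $s$ gives
$$
f_a(b)\prod_{c\in A\setminus\{a,b\}}[a,b,c]=1.
$$
Interchanging $a$ and $b$ multiplies the product of determinants by $(-1)^{q-t}=(-1)^{t+1}$.
\end{proof}

We keep this scaling. It agrees with the one in \cite{BL} up to a constant independent of $a$.

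\section{Interpolating the tangent forms.}

Write $\Phi_r$ for the space of forms of degree $r$ over ${\mathbb F}_q$ which vanish on $A$. A {\em tangent polynomial} is a $(t,t)$-form $F$ such that $F(X,a)-f_a(X)\in\Phi_t$ for all $a\in A$.

\begin{lemma}\label{form}
The arc $A$ has a tangent polynomial. If $A$ lies on no curve of degree $t$ then this polynomial is exact.
\end{lemma}

\begin{proof}
The evaluation map from the forms of degree $t$ to ${\mathbb F}_q^A$ has kernel $\Phi_t$. Choose a linear right inverse on its image and extend it to ${\mathbb F}_q^A$. This gives forms $e_b$ of degree $t$, for $b\in A$, such that
$$
g-\sum_{b\in A}g(b)e_b\in\Phi_t
$$
for every form $g$ of degree $t$. Put
$$
F(X,Y)=(-1)^{t+1}\sum_{b\in A}e_b(X)f_b(Y).
$$
By Lemma~\ref{tangents}, $F(X,a)=\sum_b f_a(b)e_b(X)$, which is $f_a(X)$ modulo $\Phi_t$.
\end{proof}

\section{An example.}\label{sec:example}

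This section explains the extra hypothesis in Theorem~\ref{two}(ii). It is not used in the proofs.

Let $S_0\subseteq A$ be such that the evaluations at its points, on forms of degree $t$, are a basis for the span of the evaluations at all points of $A$. For each $y\in A$, \cite[Theorem 14]{BL} claims a $(t,t)$-form with $F(X,a)=f_a(X)$ for all $a\in S_0\cup\{y\}$. The forms $F(X,a)$ with $a\in S_0$ determine $F(X,y)$ for every $y\in A$. So the claim amounts to the existence of an exact tangent polynomial.

The proof given there takes $F$ to be a non-zero solution of a homogeneous linear system with fewer equations than unknowns. It then rescales $F$ so that $F(X,e)=f_e(X)$ at a chosen point $e$ of $A$. But every equation involves only values of $F$ whose second argument lies in $A$. If $0\neq\phi\in\Phi_t$, then $X_1^t\phi(Y)$ is a non-zero solution with $F(X,e)=0$. Thus counting equations does not produce a solution which can be rescaled. The later construction in \cite{BLtensors} gives $F$ only modulo $\Phi_t$, as in Lemma~\ref{form}.

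The following example shows that (\ref{cone}) and Lemma~\ref{tangents} alone do not give an exact polynomial.

\begin{example}
{\rm
Work over the algebraic closure of ${\mathbb F}_p$, $p\geqslant5$, with the six points $(1,\alpha,\alpha^2)$, $\alpha^6=1$. The linear forms $u=X_2-\alpha X_1$ and $v=X_3-\alpha X_2$ vanish at $(1,\alpha,\alpha^2)$. For a fixed scalar $\lambda$, put
$$
g_\alpha=\alpha^3(v^2+\alpha uv+\alpha^2u^2)+\lambda u(v-\alpha u).
$$
Then $g_\alpha$ is a product of two linear forms vanishing at that point, and
$$
g_\alpha(1,\beta,\beta^2)=(\beta-\alpha)(\alpha^3\beta^3-1)+\lambda(\beta-\alpha)^3.
$$
This is antisymmetric in $\alpha$ and $\beta$, as in Lemma~\ref{tangents} with $t=2$. For general $\lambda$ it is non-zero whenever $\alpha$ and $\beta$ are distinct sixth roots of unity.

The coefficient of $X_2^2$ in $g_\alpha$ is $\alpha^5-2\lambda\alpha$. For a $(2,2)$-form $F$, the coefficient of $X_2^2$ in $F(X,(1,\alpha,\alpha^2))$ has degree at most four in $\alpha$. The two cannot agree at six values of $\alpha$.
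}
\end{example}

The $g_\alpha$ are not the tangent forms of an arc of size $q$, so this is not a counterexample to any statement in \cite{BL}. We know of no arc without an exact tangent polynomial.

\section{Three collinear base points.}

Let $K$ be the algebraic closure of ${\mathbb F}_q$, and let $Z_r\subseteq\mathrm{PG}(2,K)$ be the set of common zeros of $\Phi_r$. We use the same letter for a point and for a vector spanning it.

The points of $A$ are defined over ${\mathbb F}_q$, so a form over $K$ which vanishes on $A$ is a linear combination of such forms over ${\mathbb F}_q$. Multiplying by powers of the variables, we see that every form over $K$ of degree at most $r$ which vanishes on $A$ also vanishes on $Z_r$. Applying this to one argument at a time, an $(r,r)$-form which vanishes on $A\times A$ vanishes on $Z_r\times Z_r$.

In particular, by Lemma~\ref{tangents}, any tangent polynomial $F$ satisfies
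\begin{equation}\label{sym}
F(x,y)=(-1)^{t+1}F(y,x)\quad\text{and}\quad F(x,a)=f_a(x)
\end{equation}
for all $x,y\in Z_t$ and $a\in A$. Note that $A\subseteq Z_r\subseteq Z_t$ for $r\geqslant t$.

\begin{lemma}\label{three}
Let $F$ be a tangent polynomial. Let $x,y,z$ be three distinct collinear points of $Z_t$, scaled so that $x+y+z=0$. If $F(u+v,v)=F(u,v)$ for all distinct $u,v\in\{x,y,z\}$, then $F(x,z)=0$.
\end{lemma}

\begin{proof}
By the hypothesis and (\ref{sym}),
$$
F(x,z)=F(x+z,z)=(-1)^tF(y,z)=-F(z,y).
$$
Permuting the three points cyclically,
$$
F(x,z)=-F(z,y)=F(y,x)=-F(x,z),
$$
and $p$ is odd.
\end{proof}

\begin{lemma}\label{vertex}
If $F$ is an exact tangent polynomial and $z\in Z_d$, then $F(X+sz,z)=F(X,z)$. In particular, $F(X,z)$ is zero or a product of linear forms over $K$.
\end{lemma}

\begin{proof}
For $k\geqslant1$, the coefficient of $s^k$ in $F(X+sY,Y)$ is homogeneous of degree $t+k$ in $Y$. By (\ref{cone}), it vanishes identically in $X$ when $Y\in A$. If $k\leqslant d-t$, it therefore does so when $Y=z$.

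Choose coordinates in which $z=(0,0,1)$, and write
$$
F(X,z)=\sum_{j=0}^t g_j(X_1,X_2)X_3^j.
$$
We have shown that $\binom jk g_j=0$ for all $j$ and all $1\leqslant k\leqslant d-t$. Given $1\leqslant j\leqslant t$, let $k$ be the largest power of $p$ dividing $j$. Then $k\leqslant p^{\lfloor\log_pt\rfloor}=d-t$. Since $(1+s)^j=(1+s^k)^{j/k}$, we have $\binom jk=j/k\neq0$ in $K$, and so $g_j=0$. Hence $F(X,z)=g_0(X_1,X_2)$.
\end{proof}

\section{Proof of Theorem~\ref{two}.}

\begin{lemma}\label{nocurve}
If $A$ has an exact tangent polynomial $F$, then $Z_d$ contains no curve.
\end{lemma}

\begin{proof}
By Lemmas~\ref{three} and~\ref{vertex},
\begin{equation}\label{star}
F(x,y)=0\ \text{ if $x\neq y$ lie in $Z_d$ and their join contains a third point of $Z_d$.}
\end{equation}
Suppose that $Z_d$ contains an irreducible curve $C$ of degree $m$.

If $m=1$, choose two points $a$ and $b$ of $A$ off $C$. Their join meets $C$ in a third point, so (\ref{star}) gives $f_a(b)=0$, which is false.

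If $m=2$, choose a point $a$ of $A$ off $C$. As $p$ is odd, the line joining $a$ to $y\in C$ meets $C$ again, except for at most two points $y$. By (\ref{star}), $f_a$ vanishes on $C$. This is impossible for a product of linear forms.

If $m\geqslant3$, consider the pairs of distinct points of $C$ whose join meets $C$ in $m$ points. They form a non-empty open subset of the irreducible surface $C\times C$. By (\ref{star}), $F$ vanishes on this subset, and so on all of $C\times C$. Now take $a\in A$ and $z\in C$ with $f_a(z)\neq0$. By (\ref{sym}), $F(a,z)\neq0$. So, by Lemma~\ref{vertex}, $F(X,z)$ is a non-zero product of linear forms. It vanishes on $C$, which is again impossible.
\end{proof}

\begin{lemma}\label{avoid}
If $Z_r$ contains no curve and $\phi$ is a curve of degree at most $q$, then some non-zero form in $\Phi_r$ has no factor in common with $\phi$.
\end{lemma}

\begin{proof}
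For each irreducible component of $\phi$ over $K$, the forms in $\Phi_r$ which vanish on it are a proper subspace. If $\Phi_r$ has dimension $N$, then $q$ proper subspaces cover at most $1+q(q^{N-1}-1)<q^N$ of its elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
In both parts $A$ has an exact tangent polynomial, by Lemma~\ref{form} in part (i). By Lemma~\ref{nocurve}, $Z_d$ contains no curve. Since $t\leqslant q$, part (ii) follows from Lemma~\ref{avoid}.

In part (i), $A$ cannot be covered by $t$ lines, so $|A|>2t$ and $q\geqslant 3t-1\geqslant2t\geqslant d$. As $Z_d$ is not the whole plane, $\Phi_d$ contains a non-zero form $\phi$. Lemma~\ref{avoid} gives a second one, co-prime to $\phi$.
\end{proof}

\section{Arcs contained in a curve of degree $t$.}

To prove Theorem~\ref{twot} we replace Lemma~\ref{vertex} by Segre's curve in the dual plane \cite{Segre1967}. We include the usual argument for its existence. Here $\times$ denotes the vector product.

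\begin{lemma}\label{envelope}
There is a form $G$ of degree $2t$ such that $G(X\times a)=f_a(X)^2$ for all $a\in A$.
\end{lemma}

\begin{proof}
By (\ref{cone}), the equation $g_a(X\times a)=f_a(X)^2$ defines a form $g_a$ of degree $2t$ on the line $a^*=\{\xi : \xi\cdot a=0\}$ of the dual plane. No three of these lines are concurrent. By Lemma~\ref{tangents}, $g_a$ and $g_b$ agree at $a\times b$.

Suppose that $G$ restricts to $g_b$ for every $b$ in a subset $B$ of $A$, and let $a\in A\setminus B$. On $a^*$, the form $g_a-G$ vanishes at the $|B|$ distinct points $a\times b$. So it is the restriction of a multiple, possibly zero, of $\prod_{b\in B}(\xi\cdot b)$. Add this multiple to $G$ and continue by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twot}]
By Lemma~\ref{avoid}, it suffices to show that $Z_{2t}$ contains no curve. Let $F$ be a tangent polynomial. The identity
\begin{equation}\label{square}
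F(x,y)^2=G(x\times y)
\end{equation}
holds on $A\times A$, and hence on $Z_{2t}\times Z_{2t}$.

Suppose that $Z_{2t}$ contains a curve $C$, defined by an irreducible form $\gamma$ of degree $m$. Let $\psi$ be a non-zero form over $K$ of least degree which vanishes on $A$. It has degree at most $t$ and no repeated factor, so $\psi=\gamma\delta$ with $\gamma\nmid\delta$.

If $m=1$, then $A\cap C$ can be covered by two lines other than $C$. Their product with $\delta$ has degree at most $t+1\leqslant2t$ and vanishes on $A$ but not on $C$, a contradiction.

If $m=2$, choose $a\in A$ off $C$. Let $y\mapsto y'=y+\sigma(y)a$ be the reflection in $a$ which preserves $\gamma$, where $\sigma$ is a linear form with $\sigma(a)=-2$. Thus $y''=y$ and $\sigma(y')=-\sigma(y)$. By (\ref{square}), $F(y,y')^2=\sigma(y)^{2t}f_a(y)^2$ for $y\in C$. Since $C$ is irreducible,
$$
F(y,y')=\varepsilon\,\sigma(y)^tf_a(y)
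$$
on $C$, for a fixed sign $\varepsilon$. Replacing $y$ by $y'$ multiplies the left-hand side by $(-1)^{t+1}$ and the right-hand side by $(-1)^t$. So $\sigma^tf_a$, a product of linear forms, vanishes on $C$, a contradiction.

Finally, let $m\geqslant3$. As $\gamma$ is not a $p$-th power, it has a non-zero partial derivative $\gamma_i$. The form $\gamma_i\delta$ has smaller degree than $\psi$, so it is non-zero at some $a\in A$. Since $\gamma(a)\delta(a)=0$, this $a$ is a non-singular point of $C$.

For $y,z\in C$, the polynomial $\gamma(y+sz)$ has degree at most $m-1$ in $s$. Let $c(y,z)$ be its coefficient of $s^{m-1}$. Let $R(y,z)$ be its resultant with $F(y+sz,z)+F(y,z)$, the two being taken with formal degrees $m-1$ and $t$. Then $R$ is a polynomial in $y$ and $z$. When $c(y,z)\neq0$,
$$
R(y,z)=c(y,z)^t\prod_{j=1}^{m-1}\bigl(F(y+s_jz,z)+F(y,z)\bigr),
$$
where the $s_j$ are the roots of $\gamma(y+sz)$.

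Let $U$ be the open subset of $C\times C$ on which $c$, $R$ and $F$ are all non-zero. The equation $c(Y,a)=0$ defines the tangent line to the curve $C$ at $a$. If $y\in C$ is off this line and $f_a(y)\neq0$, then (\ref{cone}) and (\ref{sym}) give
$$
R(y,a)=c(y,a)^t(2f_a(y))^{m-1}\neq0,
$$
and $(y,a)\in U$. So $U$ is non-empty, and its complement has dimension at most one. A general line therefore meets $C$ in $m$ points, every ordered pair of which belongs to $U$.

Take three of these points, scaled so that $x+y+z=0$. For distinct $u,v\in\{x,y,z\}$ we have $u+v\in C$. By (\ref{square}), $F(u+v,v)=\pm F(u,v)$, and $R(u,v)\neq0$ excludes the minus sign. Lemma~\ref{three} now gives $F(x,z)=0$, contradicting $(x,z)\in U$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ball2012} S. Ball, On sets of vectors of a finite vector space in which every subset of basis size is a basis, {\em J. Eur. Math. Soc.} {\bf 14} (2012) 733--748.

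\bibitem{BL} S. Ball and M. Lavrauw, Planar arcs, {\em J. Combin. Theory Ser. A} {\bf 160} (2018) 261--287; arXiv:1705.10940.

\bibitem{BLsurvey} S. Ball and M. Lavrauw, Arcs in finite projective spaces, {\em EMS Surv. Math. Sci.} {\bf 6} (2019) 133--172; arXiv:1908.10772.

\bibitem{BLtensors} S. Ball and M. Lavrauw, Arcs and tensors, {\em Des. Codes Cryptogr.} {\bf 88} (2020) 17--31; arXiv:1904.12800.

\bibitem{Bose} R. C. Bose, Mathematical theory of the symmetrical factorial design, {\em Sankhy\=a} {\bf 8} (1947) 107--166.

\bibitem{CH} B. Chen and J. Huang, Deep holes of full-length Reed--Solomon codes, arXiv:2610.29429.

\bibitem{HK} J. W. P. Hirschfeld and G. Korchm\'aros, On the embedding of an arc into a conic in a finite plane, {\em Finite Fields Appl.} {\bf 2} (1996) 274--292.

\bibitem{Kestenband} B. C. Kestenband, Unital intersections in finite projective planes, {\em Geom. Dedicata} {\bf 11} (1981) 107--117.

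\bibitem{Segre1955} B. Segre, Ovals in a finite projective plane, {\em Canad. J. Math.} {\bf 7} (1955) 414--416.

\bibitem{Segre1967} B. Segre, Introduction to Galois geometries, {\em Atti Accad. Naz. Lincei Mem.} {\bf 8} (1967) 133--236.

\end{thebibliography}

\end{document}
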